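\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\one{\mathbf{1}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Extremal generations of the spine in critical branching random walks with arbitrary displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a critical branching random walk with finite offspring variance, conditioned to survive forever, we prove that the spine is rightmost in generation $n$ with probability asymptotic to $\gamma/n$, for every non-constant displacement law. The number of such generations up to $N$, divided by $\log N$, never converges in probability. If the displacements have a moment of order $p>2$, it converges in law to a Gamma variable with a universal shape parameter. This answers two questions of H.~Zhang.
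\end{abstract}

\section{Introduction}

A critical branching random walk conditioned on eternal survival has a single infinite line of descent, its spine~\cite{LPP}. Zhang~\cite{Zhang} studied the generations in which the spine is an extremal particle, and left two questions open for finite offspring variance $\sigma^2$ and non-constant displacements. The first~\cite[\S11.1]{Zhang} is whether the probability that generation $n$ is extremal, multiplied by $n$, has a positive limit. For atomless displacements the limit is known to be $2/\sigma^2$. With atoms, the question was open even for binary branching and simple random walk. The second~\cite[\S11.2]{Zhang} is whether the number of extremal generations up to $N$, divided by $\log N$, converges almost surely, in probability, or only in law.

We answer the first question positively, with no condition on the tails of the displacements. For the second, we exclude convergence in probability in the same generality, and find the limit law under a moment of order $p>2$. This law is a Gamma distribution which is not exponential, in contrast with the Erd\H os--Taylor law~\cite{ET} for the returns of a planar random walk.

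The rightmost particle of a critical branching random walk was studied under moment conditions by Kesten~\cite{Kesten}, and by Lalley and Shao~\cite{LS} through a discrete Feynman--Kac formula. For arbitrary displacements there is no scaling limit to rely on. We read the ancestral line of the rightmost particle backwards, much as Geiger~\cite{Geiger} does for the first surviving line of a Galton--Watson tree. This gives a random walk with a time-dependent penalization. Loss of memory for such processes is bounded by products of Dobrushin coefficients in the works of Del Moral and Guionnet~\cite{DMG} and of Champagnat and Villemonais~\cite{CV}, and the latter note that coefficients of order $1/t$ are enough. We use a product of this kind. The coefficients of~\cite{CV} are uniform over the state space and vanish in our setting, so we work instead with an auxiliary chain of thresholds. The main point is to minorize this chain, on a set of large probability, with a constant of order $1/i$ at the $i$-th geometric scale, whatever the displacement law.

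Section~\ref{sec:main} describes the model and gives the main statements. Section~\ref{sec:pen} introduces the penalized walk and states its convergence (Theorem~\ref{thm:contr}), which is proved in Section~\ref{sec:pf-contr}. The results for arbitrary displacements are deduced in Section~\ref{sec:pf-gen}, and the Gamma law is obtained in Section~\ref{sec:pf-gamma}.

\section{Main results}
\label{sec:main}

Let $f$ be the generating function of an offspring law with $f'(1)=1$ and $\sigma^2=f''(1)\in(0,\infty)$. Let $\mu$ be a probability measure on $\R$ which is not a Dirac mass. Under $\P$, we consider the branching random walk started from one particle at $0$, in which particles reproduce according to $f$ and each child is displaced from its parent by an independent step of law $\mu$. The generation and position of a particle $v$ are $|v|$ and $V(v)$. The probability $q_n$ that generation $n$ is non-empty satisfies~\cite{KNS}
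\begin{equation}
\label{eq:kolm}
q_n\sim \frac{2}{\sigma^2 n}.
\end{equation}
Let $K_n$ be the number of particles at the maximal position of generation $n$, with $K_n=0$ after extinction.

The process conditioned to survive forever, whose law we denote by $\bP$, is built as follows. The spine moves as a random walk $(V_t)_{t\geq0}$ with step law $\mu$ and $V_0=0$. For $t\geq1$, the number of siblings of its $t$-th particle has generating function $f'$. Each sibling makes an independent step from $V_{t-1}$ and starts an ordinary branching random walk. These siblings and their descendants form the \emph{bush} $t$, which has \emph{age} $j$ in generation $t-1+j$. Positions in bush $t$ are measured from $V_{t-1}$. The bushes are then i.i.d., independent of the spine and almost surely finite, and their mean size is $\sigma^2$ at each age. For any non-negative functional $G$ of the first $n$ generations and of one particle of generation $n$, we have~\cite{LPP}
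\begin{equation}
\label{eq:mto}
\E\sum_{|v|=n}G(v)=\bE\, G(\text{spine particle of generation }n).
\end{equation}

Let $A_n$ be the event that no particle of generation $n$ lies strictly to the right of $V_n$. Minima are covered by reflecting $\mu$. We set
\[
a_n=\bP(A_n)=\E K_n,\qquad D_N=\sum_{n=1}^N\one_{A_n}.
\]

\begin{thm}
\label{thm:constant}
There exists $\gamma=\gamma(f,\mu)\in[2/\sigma^2,\infty)$ such that $na_n\to\gamma$. Moreover, conditionally on survival up to generation $n$, the multiplicity $K_n$ converges in law.
\end{thm}

\begin{thm}
\label{thm:noconv}
For every $\mu$, the sequence $D_N/\log N$ is bounded in $L^r(\bP)$ for all $r<\infty$ and its mean tends to $\gamma$, but it does not converge in probability.
\end{thm}

\begin{thm}
\label{thm:gamma}
There exists an absolute constant $\alpha\in(1,\infty)$ with the following property. If $\int|x|^p\mu(dx)<\infty$ for some $p>2$, then $D_N/\log N$ converges in law to a Gamma variable $G$ with shape $\alpha$ and mean $\gamma$.
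\end{thm}

Let $\tau_k$ be the $k$-th generation in which the spine is rightmost. Since $\{\tau_k\leq N\}=\{D_N\geq k\}$, Theorem~\ref{thm:gamma} also shows that $k^{-1}\log\tau_k$ converges in law to $1/G$. The behaviour of $\log\tau_k$ is asked about in~\cite[\S11.3]{Zhang}.

\begin{rem}
We have $\alpha=1/\chi$, with $\chi$ given by~\eqref{eq:chi}. We do not know its numerical value. We also do not decide whether $D_N/\log N$ converges in law when $\mu$ has no moment of order larger than $2$.
\end{rem}

\section{The line of the rightmost particle as a penalized process}
\label{sec:pen}

In what follows, $c$ and $C$ are positive constants depending only on $f$, unless stated otherwise. Let $X_1,X_2,\ldots$ be i.i.d.\ with law $\mu$, let $Y_j=X_1+\cdots+X_j$, and let $\lambda_j$ be a median of $Y_j$. These variables are independent of the branching random walk.

To break ties, we give each particle an independent uniform label in $[0,1]$. Its \emph{score} is the pair (position, label), an element of $E=\R\times[0,1]$ with the lexicographic order. Real numbers act on $E$ by translating the first coordinate. In comparisons and as an argument, a real number $y$ stands for $(y,1)$. The \emph{leader} of generation $n$ is the particle with the largest score. This score is denoted by $M_n$, with $M_n=-\infty$ after extinction. We set $g(x)=1-f(1-x)$ and
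\[
u_j(z)=\P(M_j>z),\qquad \bar u_j(z)=\E\, u_{j-1}(z-X_1),\qquad \psi_j(z)=f'(1-\bar u_j(z)).
\]
Then $u_j=g(\bar u_j)\leq\bar u_j$, and $\psi_j(z)$ is the probability that a bush has no score above $z$ at age $j$. Because of the labels, $M_j$ has no atom in $E$ and $u_j$ takes every value in $(0,q_j)$.

Let $\Upsilon$ be an independent uniform variable and $S_j=(Y_j,\Upsilon)$. We penalize this chain by
\[
Z_{k,n}=\prod_{j=k+1}^n\psi_j(S_j),\qquad\text{and set}\quad h_{k,n}(z)=\E\prod_{j=k+1}^n\psi_j(z+Y_{j-k}).
\]
The function $h_{k,n}$ is non-decreasing, and we put $h_{k,n}(-\infty)=0$. For $|v|\leq n$, let $\theta_n(v)\in E\cup\{-\infty\}$ be the largest score of generation $n$ outside the subtree of $v$, minus $V(v)$. Applying~\eqref{eq:mto} and reading the spine backwards, we get
\begin{equation}
\label{eq:h}
h_{k,n}(z)=\E\sum_{|v|=n-k}\one_{\theta_n(v)<z}.
\end{equation}
For $k=0$, the same computation shows that
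\[
\Q_n:=q_n^{-1}Z_{0,n}\cdot\P\quad\text{on }\cF_n=\sigma(\Upsilon,X_1,\ldots,X_n)
\]
is the law, given survival, of the label of the leader and of the steps on its line, listed from the leader back to the root. Given this line, the bushes attached to it are independent and conditioned to have no score above that of the leader. In particular $\P(M_n\in dz)=\E(Z_{0,n};S_n\in dz)$ and $\E h_{k,n}(M_k)=q_n$. Similarly, the reversed steps of the spine under $\bP(\cdot\mid A_n)$ have the law
\begin{equation}
\label{eq:Qbar}
\overline\Q_n:=a_n^{-1}\prod_{j=1}^n\psi_j(Y_j)\cdot\P.
\end{equation}

We write $\|\cdot\|$ for the total variation distance (the supremum over events) and $\|\cdot\|_{\cF_k}$ for its restriction to $\cF_k$. Let $k_0$ be the least $k\geq2$ such that all atoms of $Y_k$ have mass at most $1/20$. It is finite by~\eqref{eq:KR} below.

\begin{thm}
\label{thm:contr}
For every $\varepsilon>0$ there exists $R\geq1$, depending only on $\varepsilon$ and $f$, such that
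\[
\|\Q_n-\Q_{n'}\|_{\cF_k}\leq\varepsilon\qquad\text{for all }k\geq k_0\text{ and }n,n'\geq k^R.
\]
Hence $\Q_n$ converges in total variation on each $\cF_k$ to a probability measure $\Q_\infty$.
\end{thm}

We now collect the estimates needed later. For $j\geq2$, we have $\bar u_j\leq q_{j-1}\leq q_1<1$, so that $\psi_j\geq f'(1-q_{j-1})\geq e^{-C/j}$ by~\eqref{eq:kolm}. Therefore, for $1\leq k\leq n$,
\begin{equation}
\label{eq:dom}
(k/n)^C\,\P(M_k+Y_{n-k}\in\cdot)\leq\P(M_n\in\cdot)\leq\P(M_k+Y_{n-k}\in\cdot)\quad\text{on }E.
\end{equation}
The upper bound also holds for $k=0$. We shall use the following fact as well.
\begin{itemize}
\item[(B)] A bush conditioned to have no score above $z$ at age $j$ has mean size at most $C$ at that age. It is thus alive $\ell$ generations later with probability at most $C/\ell$.
\end{itemize}
For $j\geq2$ this follows from $\psi_j\geq c$. For $j=1$, the conditioning makes the number of siblings stochastically smaller.

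\begin{lem}
\label{lem:harnack}
For $x\geq0$, let $\omega_j(x)=\sup_z[\bar u_j(z-x)-\bar u_j(z)]$. There is a constant $C_\mu$, depending on $f$ and $\mu$, such that
\begin{equation}
\label{eq:omega}
\omega_j(x)\leq C_\mu(1+x)j^{-3/2}.
\end{equation}
Moreover, for all $1\leq k\leq n$, $r\geq1$ and $z\in E$,
\begin{equation}
\label{eq:harnack}
h_{k+r,n+r}(z+\lambda_r)\geq \E\, h_{k+r,n+r}\big(z+\min(Y_r,\lambda_r)\big)\geq e^{-C\sqrt{r/k}}\,h_{k,n}(z).
\end{equation}
\end{lem}

\begin{proof}
Let $\cC(Y,x)=\sup_y\P(y\leq Y\leq y+x)$. The Kolmogorov--Rogozin inequality~\cite[Ch.~2]{Petrov} states that a sum $\Sigma$ of $s$ independent copies of $Y$ satisfies, for $x>0$ and an absolute constant $C$,
\begin{equation}
\label{eq:KR}
\cC(\Sigma,x)\leq C\,\big[s(1-\cC(Y,x))\big]^{-1/2}.
\end{equation}
By~\eqref{eq:dom}, $\omega_j(x)\leq q_{\lfloor j/2\rfloor}\,\cC(Y_{\lceil j/2\rceil},x)$. Since $\cC(X_1,x_0)<1$ for some $x_0>0$, this gives~\eqref{eq:omega}.

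The next estimate is of the same kind as Zaitsev's bound on successive convolution powers of a law with median zero (see~\cite{AZ}). Let $Y=Y_r-\lambda_r$ and $T(x)=\P(|Y|\geq x)$. For $x>0$, a closed interval of length $x/2$ either misses $0$ or lies in $(-x,x)$. Hence $1-\cC(Y,x/2)\geq T(x)/2$. Cutting the walk into blocks of $r$ steps, we obtain
\[
\omega_j(x)\leq C\sqrt r\,j^{-3/2}\,T(x)^{-1/2}.
\]
This bound is trivial when $j<2r$ or $x=0$. Since $\P(T(|Y|)\leq t)\leq t$, we have $\E\,T(|Y|)^{-1/2}\leq2$, and so
\begin{equation}
\label{eq:Eomega}
\E\,\omega_j(|Y|)\leq C\sqrt r\,j^{-3/2}.
\end{equation}
Now $\bar u_{j+r}(z)\leq\E\,\bar u_j(z-Y_r)$. Thus, for $x\geq0$,
\[
\bar u_{j+r}(z+\lambda_r-x)\leq\bar u_j(z)+\omega_j(x)+\E\,\omega_j(|Y|).
\]
The function $\log f'(1-\cdot)$ is decreasing and Lipschitz on $[0,q_1]$. Comparing the penalizations factor by factor gives
\[
h_{k+r,n+r}(z+\lambda_r-x)\geq h_{k,n}(z)\exp\Big(-C\sum_{j>k}\big[\omega_j(x)+\E\,\omega_j(|Y|)\big]\Big).
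\]
We take $x=\max(-Y,0)$ and conclude by Jensen's inequality and~\eqref{eq:Eomega}.
\end{proof}

\section{Proof of Theorem~\ref{thm:contr}}
\label{sec:pf-contr}

Fix a horizon $N$ and condition on survival up to generation $N$. For $1\leq k\leq N$, let $v_k$ be the ancestor of the leader in generation $N-k$, and call $\Theta_k=\theta_N(v_k)$ its \emph{threshold}. Let $\cG_k$ be generated by $v_k$ and by the whole process except the strict descendants of $v_k$. These $\sigma$-fields increase as $k$ decreases.

A particle $v$ of generation $N-k$ equals $v_k$ exactly when the top score of its subtree, seen from $v$, exceeds $\theta_N(v)$. So, given $\cG_k$, the subtree of $v_k$ is a branching random walk conditioned on $M_k>\Theta_k$. This has two consequences. First, $(\Theta_k)$ is a Markov chain in decreasing $k$, whose kernels $\Pi_{n,m}$ (from index $n$ to index $m\leq n$) do not depend on $N$. Second, the law of $(\Upsilon,X_1,\ldots,X_k)$ given $\cG_k$ is $\Q_k(\cdot\mid S_k>\Theta_k)$. It therefore suffices to compare the laws of $\Theta_k$ for two horizons.

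\medskip\noindent\textit{Step 1: most thresholds are insensitive to a short block of steps.}\\
Let $r\leq n/2$ and $n\leq N$. We claim that
\begin{equation}
\label{eq:tame}
u_n(\Theta_n)\leq2u_{n-r}(\Theta_n-\lambda_r)\quad\text{with probability at least }1-C\sqrt{r/n}.
\end{equation}
Let $\rho=\E\sum_{|v|=N-n}\delta_{\theta_N(v)}$. The law of $\Theta_n$ is $q_N^{-1}u_n(\theta)\rho(d\theta)$. Set
\[
u^+(\theta)=\P(M_{n-r}+Y_r>\theta),\qquad u^-(\theta)=\P\big(M_{n-r}+\min(Y_r,\lambda_r)>\theta\big).
\]
We have $u^-\leq u^+$, $u_n\leq u^+$ and $u^-\leq u_{n-r}(\cdot-\lambda_r)$. So $u_n\leq2(u^+-u^-)$ wherever the inequality in~\eqref{eq:tame} fails. By~\eqref{eq:h}, \eqref{eq:dom} and~\eqref{eq:harnack},
\begin{align*}
\int u^+d\rho&=\E\, h_{n,N}(M_{n-r}+Y_r)\leq (1-r/n)^{-C}q_N,\\
\int u^-d\rho&\geq e^{-C\sqrt{r/n}}\,\E\, h_{n-r,N-r}(M_{n-r})\geq e^{-C\sqrt{r/n}}\,q_N.
\end{align*}
The probability of failure is at most $2q_N^{-1}\int(u^+-u^-)\,d\rho$, which proves~\eqref{eq:tame}.

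\medskip\noindent\textit{Step 2: a tail bound valid for all displacement laws.}\\
Let $m\geq k_0$ be a power of two, and choose $b_m\in E$ with $u_{2m}(b_m)=q_{3m}/40$. We prove that, for all $z\in E\cup\{-\infty\}$,
\begin{equation}
\label{eq:tail}
\P(M_m+\lambda_{3m}>z)\leq C\,\frac{\log m}{m}\,\P(b_m+Y_{2m}>z).
\end{equation}
Choose $\kappa_j$ with $\P(Y_j\geq\kappa_j)\geq1/10$ and $\P(Y_j\leq\kappa_j)\geq9/10$, so that $\kappa_0=0$. Since $(9/10)^3>1/2$,
\begin{equation}
\label{eq:quant}
\lambda_{i+j+l}\leq\kappa_i+\kappa_j+\kappa_l.
\end{equation}
Let $J=\{0,1,2,4,\ldots,m\}$. Set $\beta_0=(0,1)$, and for the other $j\in J$ choose $\beta_j$ with $u_j(\beta_j)=q_m/2$. We first check that
\begin{equation}
\label{eq:beta}
\beta_j+\kappa_{2m-j}\leq b_m,\qquad j\in J.
\end{equation}
For $j\geq1$, consider the event that some particle of generation $2m-j$ has a subtree whose top score after $j$ generations exceeds $\beta_j$. Its probability is the $(2m-j)$-th iterate of $g$ at $q_m/2$, which is at least $q_{3m}/2$ by concavity. The first such particle in genealogical order is selected independently of the displacements up to its generation. Its position thus has the law of $Y_{2m-j}$, and
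\[
u_{2m}(\beta_j+\kappa_{2m-j})\geq q_{3m}/20.
\]
This also holds for $j=0$, because $\P(Y_{2m}>\kappa_{2m})\geq1/20$ when $m\geq k_0$. Hence~\eqref{eq:beta}.

The left-hand side of~\eqref{eq:tail} equals $\E(Z_{0,m};S_m+\lambda_{3m}>z)$. By~\eqref{eq:quant} and~\eqref{eq:beta}, the paths with $S_m\leq\beta_m$ contribute at most
\[
q_m\one_{b_m+\kappa_{2m}>z}\leq10\,q_m\,\P(b_m+Y_{2m}>z).
\]
Since $S_0\leq\beta_0$, every other path satisfies $S_j\leq\beta_j$ and $S_{j+t}>\beta_{j+t}$ for two consecutive elements $j<j+t$ of $J$. Fix such a pair and let
\[
\eta(dx)=\E\big(Z_{0,j+t};\ S_j\leq\beta_j,\ S_{j+t}>\beta_{j+t},\ Y_{j+t}-Y_j\in dx\big).
\]
This measure has mass at most $q_m/2$ and is dominated by $q_j\P(Y_t\in\cdot)$, where $q_j\leq C/t$. So, for any half-line $I$ unbounded above, with $s=m/t$ and $\pi=\P(Y_t\in I)$,
\[
\eta(I)\leq \frac Cm\min(1,s\pi).
\]
Now cut $Y_m$ into $s$ blocks of $t$ steps. Using extra randomness, mark each block independently with probability $\pi'=\min(\pi,1/(20s))$, in such a way that marked blocks have their sum in $I$. With probability at least $\pi'/20$, a given block is the only marked one and the other blocks add up to at least $\kappa_{m-t}$. These $s$ events are disjoint, so that $\P(Y_m-\kappa_{m-t}\in I)\geq s\pi'/20$. Hence
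\[
\eta(I)\leq\frac Cm\,\P(Y_m-\kappa_{m-t}\in I).
\]
Bounding $Z_{j+t,m}$ by $1$, we see that the pair $(j,j+t)$ contributes at most
\begin{align*}
\int\eta(dx)\,&\P(\beta_j+x+Y_{m-j-t}+\lambda_{3m}>z)\\
&\leq\frac Cm\,\P(\beta_j+\lambda_{3m}-\kappa_{m-t}+Y_{2m-j-t}>z)\\
&\leq\frac Cm\,\P(b_m+\kappa_{j+t}+Y_{2m-j-t}>z)\leq\frac{10C}m\,\P(b_m+Y_{2m}>z).
\end{align*}
Here we used $\lambda_{3m}\leq\kappa_{m-t}+\kappa_{2m-j}+\kappa_{j+t}$ and~\eqref{eq:beta}. There are $1+\log_2m$ pairs, and~\eqref{eq:tail} follows.

\medskip\noindent\textit{Step 3: minorization of the threshold chain.}\\
For $m$ as in Step~2, we construct a probability measure $\nu_m$ such that, whenever $n\geq2m$ and $u_n(\theta)>0$,
\begin{equation}
\label{eq:minor}
\Pi_{n,m}(\theta,\cdot)\geq c\Big(\frac mn\Big)^{C}\,\frac{\P(b_m+Y_{n-2m}>\theta)}{m\,u_n(\theta)}\ \nu_m.
\end{equation}
Call $v$ \emph{alone} for generation $n$ if no other particle of its generation has descendants in generation $n$. By~\eqref{eq:mto}, the expected number of such particles in generation $n-j$ is $\prod_{i=j+1}^nf'(1-q_{i-1})\geq(j/n)^C$. Under this counting measure, once normalized, the position of $v$ has the law of $Y_{n-j}$ and its subtree is an independent branching random walk.

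Let $H$ be the event that at least two particles of generation $m$ have a descendant in generation $2m$ with score above $b_m$. It occurs if, for some $j\in(m,2m]$, a particle of generation $2m-j$ is alone for generation $2m$ and its first two children both have such a descendant. These events are disjoint. By Jensen's inequality,
\[
\P(H)\geq c\sum_{j=m+1}^{2m}\E\big[\bar u_j(b_m-Y_{2m-j})^2\big]\geq c\,m\,u_{2m}(b_m)^2\geq \frac cm.
\]
Let $\nu_m$ be the law of $\Theta_m$ for the horizon $2m$, given $H$.

Consider now a process with $n$ generations competing against an external score $\theta$. Suppose that a particle $v$ of generation $n-2m$ is alone for generation $n$, that $V(v)+b_m>\theta$, and that the subtree of $v$ satisfies $H$. Then $M_n>\theta$. In addition, the subtree of $v$ contains a competitor above $\theta$ which does not descend from $v_m$. So $\Theta_m$ is determined by this subtree only, and has law $\nu_m$. The event has probability at least $(2m/n)^C\,\P(b_m+Y_{n-2m}>\theta)\,\P(H)$. Dividing by $u_n(\theta)$ gives~\eqref{eq:minor}.

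\medskip\noindent\textit{Step 4: iteration over scales.}\\
If a Markov kernel satisfies $\Pi(\theta,\cdot)\geq d\,\nu$ for all $\theta$ in a set $F$, with $\nu$ a probability measure, then
\begin{equation}
\label{eq:dob}
\|\pi\Pi-\pi'\Pi\|\leq(1-d)\|\pi-\pi'\|+d\,\big(\pi(F^c)+\pi'(F^c)\big)
\end{equation}
for all probability measures $\pi,\pi'$. Indeed, the positive and negative parts of $\pi-\pi'$ both give $F$ a mass at least $\|\pi-\pi'\|-\pi(F^c)-\pi'(F^c)$.

Let $B\geq8$ be a power of two, $m=B^i\geq k_0$ and $n=Bm$. Let $F$ be the set of thresholds satisfying the inequality in~\eqref{eq:tame} with $r=3m$. For $\theta\in F$, \eqref{eq:dom} and~\eqref{eq:tail} give
\[
u_n(\theta)\leq2\P(M_m+\lambda_{3m}+Y_{n-4m}>\theta)\leq C\,\frac{\log m}m\,\P(b_m+Y_{n-2m}>\theta).
\]
By~\eqref{eq:minor}, we thus have $\Pi_{n,m}(\theta,\cdot)\geq(c_B/i)\,\nu_m$ on $F$, where $c_B\in(0,1)$ depends only on $B$ and $f$. By Step~1, $F^c$ has probability at most $CB^{-1/2}$ for every horizon $N\geq n$. Iterating~\eqref{eq:dob}, we obtain, for $k_0\leq k\leq N\leq N'$,
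\[
\|\Q_N-\Q_{N'}\|_{\cF_k}\leq CB^{-1/2}+\prod_{i:\ k\leq B^i\leq N/B}\Big(1-\frac{c_B}i\Big).
\]
For fixed $B$, the product tends to $0$ as $\log N/\log k\to\infty$, uniformly in $k\geq2$. Choosing first $B$ and then $R$ proves the theorem.

\section{Proof of Theorems~\ref{thm:constant} and~\ref{thm:noconv}}
\label{sec:pf-gen}

\subsection{Proof of Theorem~\ref{thm:constant}}

With the convention $0/0=1$, set
\[
\Lambda_n=2\,\one_{\Upsilon\geq1/2}\prod_{j=1}^n\frac{\psi_j(Y_j)}{\psi_j(S_j)}.
\]
On $\{\Upsilon\geq1/2\}$ we have $1-\bar u_1(S_1)\geq\frac12(1-\bar u_1(Y_1))$. So the first factor is at most $\sup_{0<s\leq1}f'(s)/f'(s/2)<\infty$. By~\eqref{eq:omega}, the factor of index $j\geq2$ lies in $[1,1+C_\mu j^{-3/2}]$, after enlarging $C_\mu$. Hence the $\cF_n$-measurable variables $\Lambda_n$ converge uniformly to a bounded limit $\Lambda_\infty$. By~\eqref{eq:Qbar},
\begin{equation}
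\label{eq:density}
\overline\Q_n=\frac{q_n}{a_n}\,\Lambda_n\cdot\Q_n\quad\text{on }\sigma(X_1,\ldots,X_n).
\end{equation}
Theorem~\ref{thm:contr} now gives $a_n/q_n=\Q_n(\Lambda_n)\to\Q_\infty(\Lambda_\infty)$. Since $a_n\geq q_n$, the first claim holds with $\gamma=2\sigma^{-2}\Q_\infty(\Lambda_\infty)$.

The label of the leader is the maximum of $K_n$ uniform variables. So $\E(s^{K_n}\mid K_n>0)=\Q_n(\Upsilon\leq s)$, which converges for $s\in[0,1]$. The conditional means $a_n/q_n$ are bounded, and the second claim follows.

\subsection{Proof of Theorem~\ref{thm:noconv}}

Let $A_{m,n}$ be the event that none of the bushes $m+1,\ldots,n$ has a particle strictly to the right of the spine in generation $n$. For $0=n_0<n_1<\cdots<n_r$, the events $A_{n_{i-1},n_i}\supset A_{n_i}$ are independent. Hence, with $k_i=n_i-n_{i-1}$,
\begin{equation}
\label{eq:prod}
\bP(A_{n_1}\cap\cdots\cap A_{n_r})\leq a_{k_1}\cdots a_{k_r}.
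\end{equation}
Together with Theorem~\ref{thm:constant}, this gives the assertions on moments.

Bushes are finite, so for fixed $m$ we have $\one_{A_n}=\one_{A_{m,n}}$ for all large $n$, almost surely. By Kolmogorov's zero--one law, a limit in probability of $D_N/\log N$ would be constant. We would then have $\bE D_N^2\sim\gamma^2\log^2N$. On the other hand,
\[
\bE D_N^2\geq2\sum_{m,k\leq N/2}\bP(A_m\cap A_{m+k}).
\]
By~(B), $\bP(A_m\cap A_{m+k})\geq a_ma_k(1-Cm/k)$. The terms with $k>m$ therefore already contribute $(1+o(1))\gamma^2\log^2N$. To reach a contradiction, it suffices to prove that
\begin{equation}
\label{eq:cluster}
\bP(A_m\cap A_{m+k})\geq c\,q_mq_k,\qquad 1\leq k\leq m.
\end{equation}

By~\eqref{eq:mto}, the left-hand side is at least the $\P$-probability that the leader of generation $m$ has a descendant which is rightmost in generation $m+k$. Condition on the first $m$ generations, assume survival, and let $y$ be the position of the leader. With probability at least $q_k/2$, it has a descendant in generation $m+k$ at a position at least $y+\lambda_k$. Independently, each other particle $w$ of generation $m$ has one beyond $y+\lambda_k$ with probability $\pi_w=u_k(y+\lambda_k-V(w))\leq q_k<1$. None does with probability at least $\exp(-C\sum_w\pi_w)$. By Jensen's inequality, \eqref{eq:cluster} follows if we show that $\E\sum_w\pi_w\leq Cq_m$.

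Let $v_k$ be the ancestor of the leader in generation $m-k$. By~(B), the descendants of $v_k$ contribute at most $q_m\cdot Ck\cdot q_k\leq Cq_m$. Any other particle $v$ of generation $m-k$ satisfies $\theta_m(v)=M_m-V(v)$. By a first moment bound in the subtree of $v$ and by~\eqref{eq:h}, the descendants of these particles contribute at most
\[
\E\, h_{k,m}(M_k+Y_k-\lambda_k)\leq C\,\E\, h_{2k,m+k}(M_k+Y_k)\leq C\,\E\, h_{2k,m+k}(M_{2k})\leq Cq_m.
\]
Here we used~\eqref{eq:harnack} and then~\eqref{eq:dom}. This proves~\eqref{eq:cluster} and the theorem.

\section{Proof of Theorem~\ref{thm:gamma}}
\label{sec:pf-gamma}

An increasing affine change of the steps does not affect the events $A_n$, so we take $\mu$ centred with variance $1$. In this section, constants may depend on $\mu$ and $p$. For sequences, $k\ll l$ means $k/l\to0$. Let $\varphi_{j,\ell}(y,z)$ be the probability that a bush has no position above $y$ at age $j$, but has one above $z$ at age $j+\ell$.

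\begin{lem}
\label{lem:scaling}
There exist a continuous function $(s,y,z)\mapsto w_s(y,z)$ on $(0,\infty)\times\R^2$, a continuous process $(W_s)_{s>0}$ and an independent real variable $\xi$, none of which depends on $(f,\mu)$, with the following properties.
\begin{enumerate}
\item[(i)] If $k\to\infty$, $j/k\to s>0$ and $\ell/k\to1$, then $k\varphi_{j,\ell}(y\sqrt k,z\sqrt k)\to w_s(y,z)$, locally uniformly.
\item[(ii)] There is $\zeta>0$ such that, for each $L>0$, we have $\varphi_{j,\ell}(y,z)\leq Cj^{-1}(\ell/j)^\zeta$ whenever $z-y\geq-L\sqrt\ell$ and $j/\ell$ is large enough in terms of $L$.
\item[(iii)] Let $1\ll k_1\ll\cdots\ll k_r\ll n$, with $r\geq0$. Under $\overline\Q_n$, the processes $(Y_{\lfloor sk_i\rfloor}/\sqrt{k_i})_{s>0}$ and the variable $Y_n/\sqrt n$ converge jointly in law, on compact subsets of $(0,\infty)$, to independent copies of $W$ and of $\xi$.
\item[(iv)] The constant
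\begin{equation}
\label{eq:chi}
\chi=\E\exp\Big(-\int_0^\infty w_s(W_s,W_s+\xi)\,ds\Big)
\end{equation}
belongs to $(0,1)$.
\end{enumerate}
\end{lem}

We first derive the theorem from this lemma by the method of moments, as in~\cite{DK}.

\subsection{Computation of the moments}

Take $0=n_0<n_1<\cdots<n_r$ with gaps $k_i=n_i-n_{i-1}\to\infty$, such that $k_i\ll k_l$ or $k_l\ll k_i$ whenever $i\neq l$. Call $l$ a \emph{record} if $k_i\ll k_l$ for all $i<l$, and let $d$ be the number of indices which are not records. We shall prove that
\begin{equation}
\label{eq:factor}
\frac{\bP(A_{n_1}\cap\cdots\cap A_{n_r})}{a_{k_1}\cdots a_{k_r}}\longrightarrow\chi^d.
\end{equation}
The left-hand side is $\bP^*(\bigcap_iA_{n_i})$, where $\bP^*=\bP(\cdot\mid\bigcap_iA_{n_{i-1},n_i})$. Under $\bP^*$, the reversed pieces $Y^i_j=V_{n_i}-V_{n_i-j}$, $j\leq k_i$, are independent with laws $\overline\Q_{k_i}$. Given the spine, the bushes are independent. For $j\leq k_i$, the bush of age $j$ at time $n_i$ is conditioned to have no position above $Y^i_j$ at that age.

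\medskip\noindent\textit{Step 1: only bushes whose age is comparable to the next gap matter.}\\
Say that a bush \emph{overtakes} at $n_l$ if it then has a particle strictly to the right of the spine. For $B>1$, let $G_l$ be the event that no bush whose age at time $n_{l-1}$ lies in $[k_l/B,Bk_l]$ overtakes at $n_l$. Clearly $\bigcap_lA_{n_l}\subset\bigcap_lG_l$.

Conversely, suppose that $\bigcap_lG_l$ occurs and $\bigcap_lA_{n_l}$ does not. Take a bush which overtakes, and the first $n_l$ at which it does. Its age $j$ at time $n_{l-1}$ is at least $1$ and lies outside $[k_l/B,Bk_l]$. By~(B), the case $j<k_l/B$ has probability at most $C/B$. Again by~(B), each bush $n_i$ with $i<r$ is extinct at time $n_{i+1}$ with probability tending to $1$. Every other bush is conditioned on an event of probability at least $c$. By~(ii), on the event $\{Y^l_{k_l}\geq-L\sqrt{k_l}\}$ and for large $B$, the case $j>Bk_l$ thus has probability at most
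\[
o(1)+C\sum_{j>Bk_l}j^{-1}(k_l/j)^\zeta\leq o(1)+CB^{-\zeta}.
\]
Since $Y^l_{k_l}/\sqrt{k_l}$ is tight by~(iii),
\begin{equation}
\label{eq:local}
\lim_{B\to\infty}\limsup\Big|\bP^*\Big(\bigcap_lA_{n_l}\Big)-\bP^*\Big(\bigcap_lG_l\Big)\Big|=0.
\end{equation}

\medskip\noindent\textit{Step 2: each index which is not a record gives a factor $\chi$.}\\
If $l$ is a record, then $n_{l-1}\ll k_l$ and $G_l$ is eventually certain. Otherwise, let $i$ be the largest index below $l$ with $k_l\ll k_i$. Then $n_{l-1}-n_i\ll k_l$, and
\[
\ell:=n_l-n_i\sim k_l,\qquad \Delta:=V_{n_l}-V_{n_i}=Y^l_{k_l}+o(\sqrt{k_l})\ \text{ in probability}.
\]
The bushes involved in $G_l$ belong to the $i$-th piece. Their ages $j$ at time $n_i$ run through $[k_l/B,Bk_l]$, up to a shift $o(k_l)$. Given the spine, $G_l$ has probability
\[
\prod_j\Big(1-\frac{\varphi_{j,\ell}(Y^i_j,Y^i_j+\Delta)}{\psi_j(Y^i_j)}\Big).
\]
Different indices $l$ involve disjoint sets of bushes, so these conditional probabilities multiply. The $l$-th one depends asymptotically on the piece $Y^i$ at scale $k_l$ and on the endpoint of $Y^l$. By~(i) and~(iii), they converge jointly in law to independent copies of $\exp(-\int_{1/B}^Bw_s(W_s,W_s+\xi)\,ds)$. Taking expectations and using~\eqref{eq:local} proves~\eqref{eq:factor}.

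\medskip\noindent\textit{Step 3: summation over the gaps.}\\
The $r$-th factorial moment of $D_N$ is $r!\sum_{n_1<\cdots<n_r\leq N}\bP(\bigcap_iA_{n_i})$. Choose $k_1,\ldots,k_r$ independently in $\{1,\ldots,N\}$ with weights $a_k$. By Theorem~\ref{thm:constant}, the total weight is asymptotic to $(\gamma\log N)^r$, and the ratios $\log k_i/\log N$ converge in law to independent uniform variables on $[0,1]$. In the limit, the gaps are separated as above, their relative order is uniform, and the constraint $\sum k_i\leq N$ is satisfied. In a uniform permutation, the indices $l$ are records independently with probabilities $1/l$. By~\eqref{eq:prod}, \eqref{eq:factor} and bounded convergence,
\[
\frac{\bE D_N^r}{\log^rN}\longrightarrow r!\,\gamma^r\prod_{l=1}^r\frac{1+(l-1)\chi}{l}=\gamma^r\prod_{l=0}^{r-1}(1+l\chi).
\]
These are the moments of the Gamma law with shape $1/\chi$ and mean $\gamma$, and they determine it. This proves Theorem~\ref{thm:gamma}.

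\subsection{Proof of Lemma~\ref{lem:scaling}}

\noindent\textit{Step 1: a moment bound, and proof of (ii).}\\
Under $\Q_n$, the law of $Y_{j+t}-Y_j$ is at most $(q_j/q_n)\P(Y_t\in\cdot)$. Also $\E|Y_t|^p\leq Ct^{p/2}$. Splitting $Y_n$ into dyadic blocks, we get
\begin{equation}
\label{eq:moment}
\Q_n(|Y_n|^p)^{1/p}\leq C\sum_{2^i\leq n}(n/2^i)^{1/p}\,2^{i/2}\leq C\sqrt n.
\end{equation}
In particular $u_\ell(x)\leq C\ell^{p/2-1}x^{-p}$ for $x>0$. Distinguishing whether or not the top position of the bush at age $j$ exceeds $y-x$, we have
\[
\varphi_{j,\ell}(y,z)\leq\sigma^2\omega_j(x)+\sigma^2u_\ell(x+z-y).
\]
Take $\zeta=\frac{p-2}{2(p+1)}<\frac12$ and $x=\sqrt j\,(\ell/j)^\zeta$. Then $x\geq2L\sqrt\ell$ when $j/\ell$ is large, and~(ii) follows from~\eqref{eq:omega}.

\medskip\noindent\textit{Step 2: proof of (i).}\\
For $v:\R\to[0,1]$, let $\Gamma v(y)=g(\E\, v(y-X_1))$. This map commutes with translations, and $v\leq v'+\delta$ implies $\Gamma v\leq\Gamma v'+\delta$ for $\delta\geq0$. We use the classical convergence to super-Brownian motion (see~\cite{Watanabe} and~\cite[Ch.~1]{Etheridge}) in the following form. If $F\geq0$ is bounded and Lipschitz and $j/k\to s$, then
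\[
\sigma^2k\,\Gamma^j\Big[\frac{F(\cdot/\sqrt k)}{\sigma^2k}\Big](y\sqrt k)\longrightarrow\mathcal V_sF(y),
\]
where $\mathcal V$ is the semigroup of $\partial_s v=\frac12\partial_y^2v-\frac12v^2$. This form follows from $g(x)=x-(\sigma^2/2+o(1))x^2$, Duhamel's formula, the central limit theorem and Gronwall's lemma.

For $x\in\R\cup\{+\infty\}$ and $\ell\sim k$, let
\[
v_j(y)=\P\big(M_j>y\ \text{ or }\ M_{j+\ell}>y+x\sqrt k\big),\qquad\tilde v_j(y)=\sigma^2k\,v_j(y\sqrt k).
\]
Then $v_{j+1}=\Gamma v_j$. We show that $\tilde v_j(y)$ has a universal limit when $j/k\to s>0$. The argument is run first for $x=\infty$, where we call the limit $U_s(y)$, and then for finite $x$.

Fix $\delta>0$, then a small $\varepsilon\in(0,s)$, and let $i=\lfloor\varepsilon k\rfloor$. Let $F$ be equal to $2/\varepsilon$ on $(-\infty,-\delta]$, equal to $U_{1+\varepsilon}(\cdot+x)$ on $[\delta,\infty)$ (that is, to $0$ if $x=\infty$), and affine in between. By~\eqref{eq:moment}, the probability that generation $i$ is non-empty with top position outside $(-\delta\sqrt k,\delta\sqrt k)$ is at most $Ck^{-1}\varepsilon^{p/2-1}\delta^{-p}$. For $\varepsilon$ small and $k$ large, we thus have $|\tilde v_i-F|\leq\delta$ outside $(-\delta,\delta)$. Both functions are non-increasing, so
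\[
F(\cdot+2\delta)-\delta\leq\tilde v_i\leq F(\cdot-2\delta)+\delta.
\]
Applying $\Gamma^{j-i}$ gives
\[
\limsup\tilde v_j(y+2\delta)-\delta\leq\mathcal V_{s-\varepsilon}F(y)\leq\liminf\tilde v_j(y-2\delta)+\delta.
\]
By~\eqref{eq:omega}, $\tilde v_j$ is Lipschitz in $(x,y)$ up to an error $o(1)$, with a constant $C_s$. All limit points of $\tilde v_j(y)$ therefore lie within $(2C_s+1)\delta$ of $\mathcal V_{s-\varepsilon}F(y)$. Since $\delta$ is arbitrary, the limit exists. It is the same for any two models, because the same $\varepsilon$ can be used for both. As it holds along all sequences $j/k\to s$, the convergence is locally uniform and the limit is continuous. Note also that $U_s$ is Lipschitz and vanishes at $+\infty$, so the convergence to $U_s$ is uniform on right half-lines, as the second run requires.

Finally, $\varphi_{j,\ell}(y,y+x\sqrt k)=f'(1-g^{-1}(u_j(y)))-f'(1-g^{-1}(v_j(y)))$. This equals $(\sigma^2+o(1))(v_j(y)-u_j(y))$, which proves~(i).

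\medskip\noindent\textit{Step 3: tightness for all horizons.}\\
We show that $Y_k/\sqrt k$ is tight under $\Q_n$, uniformly over large $k$ and $n\geq k$. Since $h_{k,n}$ is non-decreasing, $S_k$ is stochastically larger under $\Q_n$ than under $\Q_k$. With~\eqref{eq:moment}, this controls the lower tail.

For $y\geq0$, let $t=\max(k,\lceil y^2\rceil)$. We claim that $h_{k,n}(y)\leq Ctq_n$. This is clear if $n\leq2t$. Otherwise, \eqref{eq:harnack} gives
\[
h_{k,n}(y)\leq\E\, h_{k+t,n}(y+Y_t)\leq C\,\E\, h_{k+2t,n+t}(y+\lambda_t+Y_t),
\]
while~\eqref{eq:dom} gives
\[
q_n\geq q_{n+t}\geq c\,u_{k+t}(y+\lambda_t)\,\E\, h_{k+2t,n+t}(y+\lambda_t+Y_t).
\]
Since $|\lambda_t|\leq\sqrt t$, we have $u_{k+t}(y+\lambda_t)\geq q_{k+t}\P(Y_{k+t}>2\sqrt t)\geq c/t$ for large $k$. The claim follows. Hence, for $L\geq1$,
\[
\Q_n(Y_k>L\sqrt k)\leq Cq_k\,\Q_k(Y_k^2;\,Y_k>L\sqrt k)\leq CL^{2-p}.
\]

\medskip\noindent\textit{Step 4: loss of memory over a bounded ratio of times.}\\
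For every $\varepsilon>0$ there is $T$ such that, for large $k$ and all $n\geq l\geq Tk$ and $n'\geq Tk$,
\begin{equation}
\label{eq:mix}
\Q_n\Big(\big\|\Q_n(\cdot\mid X_{l+1},\ldots,X_n)-\Q_{n'}\big\|_{\cF_k}\Big)\leq\varepsilon.
\end{equation}
Indeed, $\Theta_{4m}<S_{4m}$. By Step~3, we can choose $L$ such that $\Theta_{4m}>L\sqrt m$ has probability at most $\varepsilon/4$, for large $m$ and all horizons. By~\eqref{eq:beta} and~\eqref{eq:quant}, $b_m\geq\kappa_{2m}\geq\lambda_{2m}\geq-\sqrt{2m}$. So~\eqref{eq:minor} and the central limit theorem give $\Pi_{4m,m}(\theta,\cdot)\geq d_L\nu_m$ for $\theta\leq L\sqrt m$, with $d_L>0$ independent of $m$.

Apply~\eqref{eq:dob} for each power $m$ of $4$ in $[k,Tk/4]$, comparing the chain with horizon $n$, given $\cG_l$, to the chain with horizon $n'$. The expected distance between the two laws of $\Theta_k$ is at most $\varepsilon/2+(1-d_L)^{\log_4T-2}$. The steps $X_{l+1},\ldots,X_n$ are $\cG_l$-measurable, so~\eqref{eq:mix} follows.

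\medskip\noindent\textit{Step 5: proof of (iii) and (iv).}\\
By Step~2 and~\eqref{eq:moment}, under $\Q_n$ the variable $Y_n/\sqrt n$ converges in law to $\xi$, where $\P(\xi>y)=U_1(y)/2$. Let $i=\lfloor\varepsilon k\rfloor$ and $n'=\lceil Tk\rceil$. Under $\Q_{n'}$, the path $(S_j)_{i\leq j\leq n'}$ has the bounded density $(q_i/q_{n'})Z_{i,n'}$ with respect to the free walk started from $\Q_i(S_i\in\cdot)$. By Step~2,
\[
Z_{i,n'}=\exp\Big(-\int_\varepsilon^TU_s\big(Y_{\lfloor sk\rfloor}/\sqrt k\big)\,ds\Big)+o(1)\quad\text{in probability}.
\]
By Donsker's theorem, the rescaled path on $[\varepsilon,T]$ therefore has a universal continuous limit. By~\eqref{eq:mix} with $l=n$, these limits converge as $T\to\infty$ on each compact subset of $(0,\infty)$. This defines $W$. The same estimate shows that $W$ is the limit under $\Q_n$ whenever $1\ll k\ll n$.

For the joint convergence, set $k_{r+1}=n$ and choose $l_i$ with $1\ll l_1\ll k_1\ll l_2\ll\cdots\ll l_{r+1}\ll k_{r+1}$. By Step~3, we may subtract $Y_{l_i}$ from the path at scale $k_i$. On a compact time interval, this path then depends only on the steps with indices between $l_i+1$ and a constant multiple of $k_i$. By~\eqref{eq:mix}, these groups of steps are asymptotically independent under $\Q_n$. They are also asymptotically independent of $\cF_l$, for any $1\ll l\ll l_1$. Since $\|\Lambda_n-\Lambda_l\|_\infty\to0$, \eqref{eq:density} shows that the limit is the same under $\overline\Q_n$. This proves~(iii).

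We have $\varphi_{j,\ell}\leq\sigma^2q_\ell$, so $w\leq2$. By~(ii), $w_s(W_s,W_s+\xi)\leq Cs^{-1-\zeta}$ for all large $s$, almost surely. The integral in~\eqref{eq:chi} is thus finite, and $\chi>0$. Next, $w_1(y,z)\geq U_2(z)-U_1(y)$, which is positive when $z\leq0$ and $y$ is large. By the lower bound in~\eqref{eq:dom}, $\xi$ has full support. By Step~3, $W_1$ is stochastically larger than $\xi$. Hence, with positive probability, $W_1$ is large and $W_1+\xi\leq0$. The integral is then positive by continuity, and $\chi<1$. This proves~(iv).

\end{document}
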